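\documentclass{article}
\usepackage{amsmath,amssymb}
\def\P{\mathbb{P}}
\def\pen{\mathrm{pen}}
\DeclareMathOperator{\kl}{KL}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}

\title{A short proof of consistency for the joint context tree estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the strong consistency of the BIC estimator of Galves, Garivier and Gassiat for two context tree sources that share some contexts. The proof uses only Ville's inequality, the Borel--Cantelli lemma and the ergodic theorem. It shows that the estimator is eventually a true model of minimal size, with no bound on the candidate trees and no positivity assumption. We also show that the original statement needs a correction: there may be two true models of minimal size, and consistency can then fail. For positive transition probabilities, we give an explicit condition that is necessary and sufficient for the original conclusion.

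\medskip\noindent
{\bf Key words:} BIC, context trees, identifiability, joint estimation, supermartingales.
\end{abstract}

\section{Introduction}

We consider two samples drawn from two context tree sources on a finite alphabet. In such a source, introduced in \cite{R} and also called a variable length Markov chain \cite{BW}, the law of the next symbol depends on the past through a suffix of variable length, the \emph{context}. Motivated by a question in linguistics, Galves, Garivier and Gassiat \cite{GGG} estimate the two trees together with the set of contexts that both sources use with the same transition law. They maximize a BIC criterion over trees of arbitrary size, and their main theorem states that this estimator is strongly consistent.

The difficulty is to exclude infinitely many large models at once. For a single source, this was done in \cite{CS} for Markov orders, in \cite{CT} for trees of depth $o(\log n)$, and in \cite{G} for unrestricted trees. The proof in \cite{GGG}, the only one we know for the joint estimator, follows these works. It first bounds the size of the estimate by means of Krichevsky--Trofimov mixtures. It then treats overestimation, underestimation and wrong sharing in turn, by local modifications of the trees, using a typicality lemma from \cite{CT} and the law of the iterated logarithm for martingales.

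We replace this scheme by one elementary inequality: simultaneously for all trees, the maximum log-likelihood exceeds the true log-likelihood by at most $O(\log\log n)$ per context. Since BIC charges a multiple of $\log n$ per context, all models larger than a smallest true model are discarded together. Finitely many models remain, and the ergodic theorem discards the false ones. The shapes of the trees are never compared.

This argument also shows that the theorem of \cite{GGG} is false as stated. Two different true models can have minimal size, even when all transition probabilities are positive, and Section~\ref{sec:counter} gives a binary counterexample. We prove the conclusion of \cite{GGG} whenever the smallest true model is unique. For positive transition probabilities, we make this condition explicit and prove that it cannot be weakened.

The tools are classical. Exponential supermartingales with parameters on a geometric grid go back to Darling and Robbins \cite{DR}; see also \cite{HRMS}. Martingale bounds of this kind are applied to one context at a time in \cite{C,GL}. Here we multiply the supermartingales over the leaves of a tree \emph{before} taking the union bound, so that an exponential count of trees, as in \cite{G}, suffices. The closest earlier result to our inequality is due to van Handel \cite{vH}, who obtains it by empirical process methods for Markov orders up to a multiple of $\log n$. The treatment of false models is standard \cite{CS}. So is the principle that BIC, in a finite family, settles among the smallest true models; see \cite{NH} for a recent instance.

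Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:estimator} defines the estimator and states the results. Section~\ref{sec:examples} contains examples and comments. The whole consistency proof is in Appendices~\ref{sec:tech} and~\ref{sec:proof}. Appendix~\ref{sec:ident} deals with the correction.

\section{Notation}\label{sec:notation}

Let $A$ be a finite alphabet with $|A|\ge2$, and let $\epsilon$ be the empty string. A string $w$ \emph{ends in} $s$ if $s$ is a suffix of $w$, possibly $w$ itself. A \emph{tree} is a finite set $\tau$ of strings such that every left-infinite sequence has exactly one suffix in $\tau$; these are the complete trees of \cite{GGG}. The elements of $\tau$ are its \emph{leaves}, and their proper suffixes are its \emph{internal nodes}. A tree \emph{refines} $\tau$ if each of its leaves ends in a leaf of $\tau$.

A tree with $j$ internal nodes has $t=1+j(|A|-1)>j$ leaves. It is determined by the depth-first list of its $j+t<2t$ nodes, each marked as internal or leaf. Hence
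\begin{equation}\label{count}
\max_{s\in\tau}|s|<|\tau|,\qquad \#\{\tau:|\tau|=t\}\le4^t .
\end{equation}

For a stationary process $X$, write $Q_X(w)=\P(X_{1:|w|}=w)$ and $Q_X(a|w)=Q_X(wa)/Q_X(w)$. We call $X$ a \emph{source with tree $\tau$ and parameter} $\theta=(\theta(\cdot|s))_{s\in\tau}$ if $Q_X(\cdot|w)=\theta(\cdot|s)$ whenever $w$ ends in $s\in\tau$ and $Q_X(w)>0$. Zero transition probabilities are allowed.

A \emph{triple} $\sigma=(\sigma_0,\sigma_1,\sigma_2)$ consists of three sets of strings such that $\sigma_0$ is disjoint from $\sigma_1\cup\sigma_2$, and $\tau_1=\sigma_0\cup\sigma_1$ and $\tau_2=\sigma_0\cup\sigma_2$ are trees. The strings of $\sigma_0$ are \emph{shared}. The \emph{size} of $\sigma$ is
\[
|\sigma|=|\sigma_0|+|\sigma_1|+|\sigma_2| .
\]
A parameter for $\sigma$ consists of three families $\theta_0,\theta_1,\theta_2$ of laws on $A$, indexed by $\sigma_0,\sigma_1,\sigma_2$.

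We observe $X_{1:n}$ and $Y_{1:m}$, where $X$ and $Y$ are independent stationary sources. We assume that they are ergodic, as \cite{GGG} does implicitly when it lets empirical frequencies converge. A triple is \emph{true} if, for some parameter, $X$ is a source with tree $\tau_1$ and parameter $(\theta_0,\theta_1)$, and $Y$ is a source with tree $\tau_2$ and parameter $(\theta_0,\theta_2)$.

Logarithms are natural, and $0\log0=0$. The base has no effect on the estimator.

\section{The joint context tree estimator}\label{sec:estimator}

\subsection{Likelihood}

Let $N_{n,X}(s,a)$ be the number of positions $i$ with $|s|<i\le n$, $X_{i-|s|:i-1}=s$ and $X_i=a$, and let $N_{n,X}(s)=\sum_aN_{n,X}(s,a)$. Put
\[
\ell_{n,X}(\tau,\theta)=\sum_{s\in\tau}\sum_{a\in A}N_{n,X}(s,a)\log\theta(a|s),
\qquad
\ell_{n,X}(\tau)=\max_\theta\ell_{n,X}(\tau,\theta),
\]
and likewise for $Y$. The pseudo maximum log-likelihood of a triple is
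\[
\ell_{n,m}(\sigma)=\max_{\theta_0,\theta_1,\theta_2}
\Big\{\ell_{n,X}\big(\tau_1,(\theta_0,\theta_1)\big)+\ell_{m,Y}\big(\tau_2,(\theta_0,\theta_2)\big)\Big\}.
\]
The maximum is attained at the empirical transition frequencies, the two samples being pooled at shared strings.

\subsection{Definition of the estimator}

The estimator $\widehat\sigma$ of \cite{GGG} is any maximizer, over all triples, of
\[
C_{n,m}(\sigma)=\ell_{n,m}(\sigma)-\frac{|A|-1}{2}\Big(|\sigma_0|\log(n+m)+|\sigma_1|\log n+|\sigma_2|\log m\Big).
\]
Throughout, $m=m(n)$ and $n/m\to c\in(0,\infty)$.

\subsection{Consistency}

\begin{theo}\label{th:main}
Almost surely, for all large $n$, $\widehat\sigma$ is a true triple of minimal size. In particular, if $\sigma^*$ is the only true triple of minimal size, then
\[
(\widehat\sigma_0,\widehat\sigma_1,\widehat\sigma_2)=(\sigma_0^*,\sigma_1^*,\sigma_2^*)\quad\text{eventually almost surely.}
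\]
\end{theo}

Theorem~1 of \cite{GGG} asserts this conclusion for a true triple $\sigma^*$ whose parameter satisfies
\begin{equation}\tag{D}\label{D}
\theta_1^*(\cdot|s)\ne\theta_2^*(\cdot|s)\quad\text{for all }s\in\sigma_1^*\cap\sigma_2^* .
\end{equation}
It is understood there that the two trees are minimal, in the following sense. Say that $s$ \emph{determines} $X$ if $Q_X(\cdot|w)$ is the same for all $w$ that end in $s$ and have positive probability. The \emph{contexts} of $X$ are the determining strings with no determining proper suffix. They form the \emph{minimal tree} $\tau_X$, which every tree of $X$ refines. Define $\tau_Y$ in the same way.

The next result says exactly when the assertion of \cite{GGG} is correct, under the following assumption.
\begin{itemize}
\item[(S)] $X$ and $Y$ give positive probability to the same strings, and these include all the contexts of both sources.
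\end{itemize}
This holds in particular if all transition probabilities are positive.

\begin{theo}\label{th:ident}
Assume {\rm(S)}. Let $\sigma^*$ be the true triple with trees $\tau_X,\tau_Y$ that satisfies \eqref{D}. The following are equivalent.
\begin{itemize}
\item[\rm(i)] There is no context $r$ of one source such that $|A|-1$ of the strings $br$, $b\in A$, are contexts of the other source with the same transition law as $r$.
\item[\rm(ii)] $\sigma^*$ is the only true triple of minimal size.
\item[\rm(iii)] $\widehat\sigma=\sigma^*$ eventually almost surely.
\item[\rm(iv)] $\P(\widehat\sigma=\sigma^*)\to1$.
\end{itemize}
\end{theo}

\section{Examples and comments}\label{sec:examples}

\subsection{Favorable examples}

Condition (i) holds if $\tau_X=\tau_Y$. It also holds if no context of one source has the same law as a longer context of the other source that ends in it. This covers both examples simulated in \cite{GGG}.

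\subsection{A counterexample}\label{sec:counter}

Let $A=\{0,1\}$. Let $X$ be a sequence of fair coin tosses, and let $Y$ be the Markov chain with $Q_Y(1|0)=1/2$ and $Q_Y(1|1)=3/4$. The triples
\[
\sigma^*=\big(\emptyset,\{\epsilon\},\{0,1\}\big),\qquad
\sigma'=\big(\{0\},\{1\},\{1\}\big)
\]
are both true, both have size $3$, and both satisfy \eqref{D}. Read literally, the theorem of \cite{GGG} therefore gives the estimator two different limits.

Requiring minimal trees singles out $\sigma^*$, but does not save the statement. Condition (i) fails at $r=\epsilon$, so $\P(\widehat\sigma=\sigma^*)$ does not tend to $1$. The reason is that the two penalties differ by a bounded amount, while the difference of the log-likelihoods keeps fluctuating.

The gap in \cite{GGG} lies at the end of part~2 of the proof. That step assumes that if a context in $\sigma_1^*$ is split into strings some of which are shared, then $\sigma_0^*$ is overestimated too. Here $\sigma_0^*$ is empty.

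\subsection{Role of the penalty}

The proof of Theorem~\ref{th:main} applies unchanged if the logarithm in the penalty is replaced by a function $\pen$ such that $\pen(n)/\log\log n\to\infty$, $\pen(n)/n\to0$ and $\pen(m)\sim\pen(n+m)\sim\pen(n)$.

Lemma~\ref{lem} below also applies to a Markov chain of order $r_0$. For all large $n$ and all $r>r_0$, it gives
\[
\ell_{n,X}(A^r)-\ell_{n,X}(A^{r_0})\le(6|A|+15)\big(|A|^r-|A|^{r_0}\big)\log\log n .
\]
Smaller orders are excluded by the ergodic theorem. So for $K>6|A|+15$, the penalty $K|A|^r\log\log n$ gives a strongly consistent order estimator with no cutoff on $r$. This case is left open in \cite{vH}.

\subsection{Discussion}

Theorem~\ref{th:main} does not need (S). When (S) fails and several true triples have minimal size, it places $\widehat\sigma$ among them, but we do not decide which one is chosen.

The argument of \cite{GGG} cannot apply in that case either. It discards each fixed competitor of $\sigma^*$ by exhibiting a triple that is better by at least a multiple of $\log n$. By Theorem~\ref{th:main} and Lemma~\ref{lem}, every true triple of minimal size comes within $O(\log\log n)$ of the maximum of the criterion. Such margins can therefore exist only under the uniqueness hypothesis of Theorem~\ref{th:main}.

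\appendix
\noindent\textbf{\huge Appendix}

\section{Technical lemma}\label{sec:tech}

We use Ville's inequality \cite{V}: a nonnegative supermartingale with $W_0=1$ satisfies $\P(\exists n:W_n\ge z)\le1/z$ for every $z>0$. Here and below, we discard the null event on which a sample contains a string of probability zero. In this section we drop the index $X$.

\begin{lem}\label{lem}
Let $X$ be a source with tree $\tau^\circ$ and parameter $\theta^\circ$. Almost surely, for all large $n$ and simultaneously for all trees $\tau$,
\[
\ell_n(\tau)-\ell_n(\tau^\circ,\theta^\circ)\le(2|A|+5)\big(|\tau|+|\tau^\circ|\big)\log\log n .
\]
\end{lem}

\noindent{\bf Proof.}
\begin{enumerate}
\item \emph{Reduction.} Replace each leaf of $\tau$ that is an internal node of $\tau^\circ$ by the leaves of $\tau^\circ$ that end in it. The new tree refines $\tau^\circ$ and has at most $|\tau|+|\tau^\circ|$ leaves. The value of $\ell_n$ does not decrease, because giving each new leaf the law of the leaf it replaces only removes nonpositive terms from the sum. It thus suffices to prove the bound $(2|A|+5)|\tau|\log\log n$ for trees $\tau$ that refine $\tau^\circ$.

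For such a tree and $s\in\tau$, let $p(\cdot|s)$ be the law that $\theta^\circ$ assigns to the suffix of $s$ in $\tau^\circ$. Let $\rho$ be the least positive entry of $\theta^\circ$. By \eqref{count}, fewer than $|\tau|$ positions are counted in $\ell_n(\tau^\circ,\theta^\circ)$ but not in $\ell_n(\tau,p)$. Hence
\begin{equation}\label{boundary}
\ell_n(\tau,p)-\ell_n(\tau^\circ,\theta^\circ)\le|\tau|\log(1/\rho).
\end{equation}

\item \emph{A union bound.} For $u:\tau\times A\to[-1,\infty)$ define, with $0^0=1$,
\[
W_n(\tau,u)=\prod_{s\in\tau}\prod_{a\in A}\big(1+u(s,a)\big)^{N_n(s,a)}\,e^{-u(s,a)p(a|s)N_n(s)} .
\]
If $X_{1:n}$ ends in $s\in\tau$, then $W_{n+1}=W_n\,(1+u(s,X_{n+1}))e^{-x}$, where $x=\sum_ap(a|s)u(s,a)$. The factor multiplying $W_n$ has conditional mean $(1+x)e^{-x}\le1$. If $X_{1:n}$ has no suffix in $\tau$, then $W_{n+1}=W_n$. So $W$ is a nonnegative supermartingale with $W_0=1$.

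Consider the grid of $3k+3$ points
\[
G_k=\{0\}\cup\{2^j:-k\le j\le k\}\cup\{-2^j:-k\le j\le0\},
\]
and the event that
\begin{equation}\label{good}
W_n(\tau,u)<k^{(|A|+2)|\tau|}\quad\text{for all $n$, all $\tau$ refining $\tau^\circ$, all $u\in G_k^{\tau\times A}$.}
\end{equation}
By Ville's inequality and \eqref{count}, this event fails with probability at most
\[
\sum_{t\ge1}\left(\frac{4\,(3k+3)^{|A|}}{k^{|A|+2}}\right)^{t}=O(k^{-2})\qquad(k\to\infty).
\]
By the Borel--Cantelli lemma, \eqref{good} almost surely holds for all large $k$.

\item \emph{Rounding.} Let $n\ge1/\rho$ and $k=\lceil\log_2n\rceil$. For each pair $(s,a)$ put
\[
N=N_n(s,a),\qquad E=p(a|s)N_n(s),\qquad\varphi_{s,a}(u)=N\log(1+u)-uE .
\]
The function $\varphi_{s,a}$ is concave, vanishes at $0$, and is maximal at $v=v(s,a)=N/E-1\in[-1,2^k]$. If $E=0$, then $N=0$ and we take $v=0$. Since $N-E$ sums to zero over $a$,
\[
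\sum_{s,a}\varphi_{s,a}\big(v(s,a)\big)=\ell_n(\tau)-\ell_n(\tau,p).
\]
Round $v$ towards $0$ to a point $u=u(s,a)$ of $G_k$. If $|v|\ge2^{-k}$, then $u/v\in[1/2,1]$, and concavity gives $\varphi_{s,a}(v)\le2\varphi_{s,a}(u)$. Otherwise $u=0$ and $\varphi_{s,a}(v)\le v(N-E)=v^2E\le1$. Summing over $(s,a)$ and using \eqref{good}, we get
\[
\ell_n(\tau)-\ell_n(\tau,p)\le2\log W_n(\tau,u)+|A||\tau|\le|\tau|\big((2|A|+4)\log k+|A|\big).
\]
Add \eqref{boundary} and use $\log k=\log\log n+O(1)$. \hfill$\square$
\end{enumerate}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Fix a true triple $\sigma^\circ$ of minimal size $d$, with a parameter that makes it true. Let $L$ be the pseudo log-likelihood of the two samples at this parameter, so that $\ell_{n,m}(\sigma^\circ)\ge L$. Since $\log m$ and $\log(n+m)$ are both $\log n+O(1)$, we have, uniformly in $\sigma$,
\begin{equation}\label{compare}
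C_{n,m}(\sigma)-C_{n,m}(\sigma^\circ)\le\ell_{n,m}(\sigma)-L-\frac{|A|-1}{2}\big(|\sigma|-d\big)\log n+O\big(|\sigma|+d\big).
\end{equation}
We discard the competitors in two groups.

\begin{enumerate}
\item \emph{Triples with $|\sigma|>d$.} Dropping the sharing constraint can only increase the maximum likelihood. Lemma~\ref{lem}, applied to each source, therefore gives
\[
\ell_{n,m}(\sigma)\le\ell_{n,X}(\tau_1)+\ell_{m,Y}(\tau_2)\le L+O\big((|\sigma|+d)\log\log n\big)
\]
almost surely, uniformly in $\sigma$. Since $|\sigma|+d\le(2d+1)(|\sigma|-d)$, the right side of \eqref{compare} is at most
\[
\big(|\sigma|-d\big)\Big(-\frac{|A|-1}{2}\log n+O(\log\log n)\Big).
\]
For large $n$, this is negative for all these triples at once.

\item \emph{Triples with $|\sigma|\le d$ that are not true.} There are finitely many, so fix one. Its trees and those of $\sigma^\circ$ have depth less than $d$. By the ergodic theorem, almost surely,
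\[
N_{n,X}(s,a)/n\to Q_X(sa),\qquad N_{m,Y}(s,a)/n\to Q_Y(sa)/c,
\]
and a count with limit zero vanishes identically. Thus the empirical frequencies that attain $\ell_{n,m}(\sigma)$ converge to a deterministic parameter for $\sigma$, chosen arbitrarily at strings that are never counted.

For $w\in A^d$, let $q_X(\cdot|w)$ and $q_Y(\cdot|w)$ be the laws that this parameter assigns to the suffixes of $w$ in $\tau_1$ and $\tau_2$. Write $\kl$ for the Kullback--Leibler divergence. Grouping the strings $w$ by their suffixes, we obtain
\begin{align*}
\frac{L-\ell_{n,m}(\sigma)}{n}\longrightarrow{}&\sum_{w\in A^d}Q_X(w)\kl\big(Q_X(\cdot|w)\,\big|\,q_X(\cdot|w)\big)\\
&+\frac1c\sum_{w\in A^d}Q_Y(w)\kl\big(Q_Y(\cdot|w)\,\big|\,q_Y(\cdot|w)\big),
\end{align*}
where terms of weight zero are omitted. If this limit were zero, the limiting parameter would give the transition laws of both sources, and $\sigma$ would be true. So the limit is positive, and the right side of \eqref{compare} tends to $-\infty$.
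\end{enumerate}
Hence, almost surely, for all large $n$ every maximizer is true and has size at most $d$. \hfill$\square$

\section{Proof of Theorem~\ref{th:ident}}\label{sec:ident}

Theorem~\ref{th:main} shows that (ii) implies (iii), which implies (iv). Two implications remain.

\begin{enumerate}
\item \emph{(i) implies (ii).} Let $\sigma$ be true, so that $\tau_1$ refines $\tau_X$ and $\tau_2$ refines $\tau_Y$. Let $R$ be the set of strings in $\tau_X\cup\tau_Y$ that have no proper suffix in this union. Each string of $\sigma$ ends in exactly one $r\in R$. Write $F[r]$ for the set of elements of $F$ that end in $r$. It suffices to show that each $r$ contributes at least as much to $|\sigma|$ as to $|\sigma^*|$, with equality only if $\sigma_i[r]=\sigma_i^*[r]$ for $i=0,1,2$.

By symmetry, let $r\in\tau_X$, and put $p=Q_X(\cdot|r)$. The contribution of $r$ to $|\sigma|$ is $|\tau_2[r]|+|\sigma_1[r]|$. Moreover $|\tau_2[r]|\ge|\tau_Y[r]|$, with equality only if $\tau_2[r]=\tau_Y[r]$.

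If $r\in\sigma_0^*$, its contribution to $|\sigma^*|$ is $1=|\tau_Y[r]|$. Equality forces $\tau_2[r]=\{r\}$ and $\sigma_1[r]=\emptyset$, and hence $r\in\sigma_0$.

If $r\in\sigma_1^*$, its contribution to $|\sigma^*|$ is $|\tau_Y[r]|+1$. We use the following fact.
\begin{itemize}
\item[$(*)$] If $v$ ends in $r$ and $\emptyset\ne\tau_1[v]\subset\sigma_0$, then $v$ determines $Y$, with law $p$.
\end{itemize}
Indeed, every long string $w$ ending in $v$ then has a shared suffix. If $Q_Y(w)>0$, then $Q_X(w)>0$ by (S), and so $Q_Y(\cdot|w)=Q_X(\cdot|w)=p$.

If $\sigma_1[r]$ were empty, $(*)$ would make $r$ a context of $Y$ with law $p$, contradicting \eqref{D}. This proves the inequality.

In case of equality, $\tau_2[r]=\tau_Y[r]$ and $\sigma_1[r]$ has a single element. If this element is $r$, we are done. Otherwise it ends in $ar$ for some letter $a$. For each $b\ne a$, the set $\tau_1[br]$ is then nonempty and shared, so it lies in $\tau_2[r]=\tau_Y[r]$. Thus $r$ does not determine $Y$, whereas $br$ does by $(*)$. So the $|A|-1$ strings $br$ are contexts of $Y$ with law $p$, contradicting (i).

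\item \emph{(iv) implies (i).} Suppose that (i) fails: say $r\in\tau_X$ has law $p$, and $br\in\tau_Y$ has law $p$ for every $b\ne a$. By (S), $Q_X(br)>0$ for all $b\in A$. Also $p$ is not a point mass, since otherwise $r$ would determine $Y$, again by (S).

Form $\sigma'$ from $\sigma^*$ by replacing $r$ with $ar$ in $\sigma_1^*$, and moving the strings $br$, $b\ne a$, from $\sigma_2^*$ to $\sigma_0^*$. Then $|\sigma'|=|\sigma^*|$, so the two penalties differ by $O(1)$. Put
\[
K_X(s)=\sum_{x\in A}N_{n,X}(s,x)\log\frac{N_{n,X}(s,x)}{N_{n,X}(s)\,p(x)},
\]
and define $K_Y$ likewise. Assign the law $p$ to the newly shared strings. Since $\sum_bN_{n,X}(br,x)\le N_{n,X}(r,x)$ and $\log p(x)\le0$, we get
\begin{equation}\label{tie}
C_{n,m}(\sigma')-C_{n,m}(\sigma^*)\ge K_X(ar)-K_X(r)-\sum_{b\ne a}K_Y(br)-O(1).
\end{equation}

We use the martingale central limit theorem \cite{B}, in vector form: if $(Z_i)$ is a stationary ergodic sequence of square-integrable martingale differences, then $n^{-1/2}\sum_{i\le n}Z_i$ converges in law to the centered Gaussian with the covariance of $Z_1$. Apply it to
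\[
Z_i(b,x)=\mathbf 1\{X_{i-|r|-1:i-1}=br\}\big(\mathbf 1\{X_i=x\}-p(x)\big).
\]
The limit consists of independent vectors $\xi_b$, $b\in A$, with covariances $Q_X(br)(\operatorname{diag}p-pp^{\top})$. Each has as its support the same nonzero linear space. A second order Taylor expansion shows that $K_X(ar)-K_X(r)$ converges in law to
\[
\frac{\|\xi_a\|^2}{2Q_X(ar)}-\frac{\|\sum_b\xi_b\|^2}{2Q_X(r)},
\qquad\text{where }\|\xi\|^2=\sum_{x:\,p(x)>0}\frac{\xi(x)^2}{p(x)} .
\]
This limit exceeds any given constant with positive probability, because $\xi_a$ can be large while $\sum_b\xi_b$ is near zero.

By the same argument the terms $K_Y(br)$ converge in law, so they are bounded in probability. They are also independent of $X$. Hence \eqref{tie} gives
\[
\liminf_{n\to\infty}\P\big(C_{n,m}(\sigma')>C_{n,m}(\sigma^*)\big)>0,
\]
and (iv) fails. \hfill$\square$
\end{enumerate}

\end{document}
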